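# The Complexity of the Block Trust Region Subproblem and the Unbalanced Procrustes Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quadratic function can be minimized globally on a sphere in polynomial time. The version of this problem with $p$ orthonormal columns in $\mathbb R^n$ is the unbalanced Procrustes problem, for which efficient global methods have been sought since the 1970s. We prove that none exists unless P = NP. The problem is complete for the existential theory of the reals whenever $n^\delta\le p<n$, even for $p=n-1$, although the case $p=n$ is solved by one SVD. When $\min(p,n-p)\ge n^\delta$, it is NP-hard to improve by more than a constant factor on the additive guarantee obtained by ignoring the quadratic term. Up to isomorphism, every nonempty compact real algebraic set occurs as a set of global minimizers, and no semidefinite relaxation of any size is exact. These results follow from one integral identity, which extends the hard case of the Trust Region Subproblem to several columns. Finally, we give a global algorithm in which the exponential cost depends only on $p$ and the accuracy, and not on $n$.

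## 1. Introduction

The subject of this paper is the following problem, which we call the block Boundary Trust Region Subproblem (block BTRS):

$$\min\ f(X):=\tfrac12\operatorname{tr}(X^TAX)+\operatorname{tr}(B^TX)\quad\text{s.t.}\quad X^TX=I_p, \tag{1.1}$$

where $A\in\mathbb R^{n\times n}$ is symmetric and $B\in\mathbb R^{n\times p}$. Adding a multiple of the identity to $A$ changes $f$ by a constant, so (1.1) is equivalent to the least squares problem

$$\min\ \|CX-D\|_F^2\quad\text{s.t.}\quad X^TX=I_p. \tag{1.2}$$

For $p<n$ this is the *unbalanced*, or *projection*, *Procrustes problem*. It arises in psychometrics and multivariate statistics [13], in orthogonal regression [22], and in graph-based semi-supervised learning [7].

Both extreme shapes are easy. For $p=n$ the quadratic term is constant, and an SVD gives the solution [29]. For $p=1$ we have the BTRS, which Mor, Shustin and Avron [19] solve globally by two runs of Riemannian gradient descent. The BTRS also has an exact semidefinite relaxation [25], and its global minimizers form a point or a sphere [20]. For every $p$, the problem is easy if $A=0$ or $B=0$.

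It is natural to ask whether this hidden tractability survives for $1<p<n$. The known hardness of general quadratic optimization with orthogonality constraints does not settle the question, because in (1.1) all columns share one quadratic form and the objective does not couple them. We show that this structure does not help: (1.1) can express an arbitrary system of polynomial equations.

Our approach is to study the orthogonal complement $Y$ of $X$. After minimizing over rotations of the columns of $X$, the linear term becomes a strictly convex function of the Gram matrices of certain row blocks of $Y$. One part of $A$ then fixes these Gram matrices, and another part confines $Y$ to a subspace of our choice. Together, these two conditions encode quadratic equations.

### 1.1. Contributions and organization

- **Complexity.** Deciding whether the minimum of (1.1) is at most a given number is $\exists\mathbb R$-complete, and hence NP-hard, for all shapes with $n^\delta\le p<n$. For $\|A\|_2,\|B\|_2\le1$ and $\min(p,n-p)\ge n^\delta$, the best additive error achievable in polynomial time is $\Theta(\min(p,n-p))$ unless P = NP (Theorem 5.1). In particular, (1.2) has no polynomial-time approximation scheme unless P = NP (Corollary 6.1).
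- **Geometry.** For $p=n-1$, the sets of global minimizers are, up to isomorphism, exactly the nonempty compact real algebraic sets (Corollary 4.2). For all sufficiently large $p$ and all $n>p$, the problem has no exact semidefinite relaxation (Corollary 4.3).
- **Algorithms.** To accuracy $\epsilon$, every instance can be compressed to $O(p\log^2(p/\epsilon))$ rows. This gives a global solver whose cost is polynomial in $n$, with an exponent independent of $p$ (Theorem 7.1).

Section 2 covers notation, earlier work and the results we quote. Section 3 proves the basic identity, and Section 4 uses it to encode quadratic equations. Section 5 proves the main theorem, and Section 6 transfers it to related problems. Section 7 presents the algorithm.

## 2. Preliminaries

### 2.1. Notation

We write $\mathrm{St}(n,p)=\{X\in\mathbb R^{n\times p}:X^TX=I_p\}$, and $f_\star$ for the minimum of (1.1). The spectral, Frobenius and nuclear norms are $\|\cdot\|_2$, $\|\cdot\|_F$ and $\|\cdot\|_*$. The pseudoinverse of $E$ is $E^+$, and $[U;V]$ denotes $U$ stacked above $V$.

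A *complement* of $X\in\mathrm{St}(n,p)$ is a matrix $Y\in\mathrm{St}(n,n-p)$ with $XX^T+YY^T=I$. Two real algebraic sets are *isomorphic* if there are mutually inverse polynomial maps between them. A *spectrahedral shadow* is an affine image of the feasible set of a linear matrix inequality.

The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to the real solvability of polynomial systems with integer coefficients. It contains NP. In estimates, $c$ and $C$ denote positive constants that may change from line to line.

### 2.2. Related work

For $p=1$, Moré and Sorensen [20] treat the global minimizers, including the hard case. Martínez [17] shows that there is at most one other local minimizer. Carmon and Duchi [6] give sharp rates for Krylov methods, and [19] develops Riemannian and preconditioned solvers.

Iterative methods for (1.2) go back to Green and Gower in 1979; see [13]. Later work includes the optimality conditions and Newton methods of Eldén and Park [9], power and eigenvalue-based iterations [22, 30], subspace methods [7, 11], and strengthened semidefinite relaxations [5]. These certify global optimality only under additional conditions. For fixed $p$, the results of Barvinok [1] and of Grigoriev and Pasechnik [14] on systems of few quadratics give polynomial-time algorithms, using $n^{O(p^2)}$ operations; see also Bienstock [3].

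For general quadratic objectives with orthogonality constraints, hardness is known from Nemirovski [21], Briët, Regev and Saket [4], and Lai, Lim and Ye [15]. Those objectives are not restricted to the Hessian $I_p\otimes A$. To our knowledge, even NP-hardness was not known for (1.1).

Three ingredients of our proofs have classical sources.

1. Writing a difference of nuclear norms as the integral of a log-determinant goes back to Coulson and Jacobs [8]. Our weights $w_j$ solve an inverse secular equation, as in Golub [12].
2. The universality statement is in the spirit of Mnëv [18] and Reineke [24].
3. Using property (T) to control matrices that almost commute with a fixed family is familiar from dimension expanders [16].

### 2.3. Quoted results

**(F1)** [26] It is $\exists\mathbb R$-complete to decide whether given rational polynomials of degree at most two have a common zero in the unit ball.

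**(F2)** [10], building on [23]. There is $\epsilon_0>0$ for which the following is NP-hard. Given a 5-regular graph on $m$ vertices, distinguish the case that it is 3-colorable from the case that every 3-coloring has at least $\epsilon_0m$ monochromatic edges.

**(F3)** [2] The group $GL_3(\mathbb Z)$ has property (T). Thus, for every finite generating set $\mathcal G$ there is a constant $C$ such that, in every finite-dimensional orthogonal representation $\pi$, the squared distance from any vector $z$ to the invariant vectors is at most $C\sum_{g\in\mathcal G}\|\pi(g)z-z\|^2$.

**(F4)** [28] A polynomial that is strictly positive on a compact real algebraic set agrees on that set with a sum of squares of polynomials.

**(F5)** [27] For every semialgebraic set $S$ of dimension at least two, there is a polynomial map $\psi$ such that the closed convex hull of $\psi(S)$ is not a spectrahedral shadow.

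**(F6)** [14] One can decide whether $r$ quadratic equations in $N\ge2$ unknowns have a real solution, and find an algebraic representation of one, in $N^{O(r)}$ arithmetic operations.

## 3. A Block Version of the Hard Case

In this section we construct instances whose objective is a constant plus three nonnegative terms, each with a simple zero set.

Fix $k\ge1$. Let $\sigma_j=2j$ for $0\le j\le k$, and $\tau_i=2i-1$ for $1\le i\le k$. For $t>0$ define

$$\varphi_j(t)=\frac{t^2}{t^2+\sigma_j^2},\qquad \varphi(t)=\prod_{i=1}^k\frac{t^2+\tau_i^2}{t^2+\sigma_i^2}.$$

Expanding $\varphi(t)/t^2$ in partial fractions in the variable $t^2$ gives

$$\varphi=\sum_{j=0}^kw_j\varphi_j,\qquad w_j=\frac{\prod_{i=1}^k(\tau_i^2-\sigma_j^2)}{\prod_{0\le i\le k,\ i\ne j}(\sigma_i^2-\sigma_j^2)}. \tag{3.1}$$

The numerator and the denominator each have exactly $j$ negative factors, so $w_j>0$. Letting $t\to\infty$ shows that $\sum_jw_j=1$.

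Similarly, there are rational numbers $c_{ij}$ with

$$\frac{\varphi_j(t)}{\varphi(t)}=\frac{\prod_{0\le i\le k,\ i\ne j}(t^2+\sigma_i^2)}{\prod_{i=1}^k(t^2+\tau_i^2)}=1+\sum_{i=1}^k\frac{c_{ij}}{t^2+\tau_i^2}.$$

We set

$$a_j:=\frac1\pi\int_0^\infty\Big(\frac{\varphi_j(t)}{\varphi(t)}-1\Big)dt=\sum_{i=1}^k\frac{c_{ij}}{2\tau_i}. \tag{3.2}$$

The numbers $w_j$ and $a_j$ are rational, and can be computed in time polynomial in $k$.

Choose positive integers $n_0=q,n_1,\dots,n_k$, and put $p=n_1+\dots+n_k$ and $n=p+q$. Let $\Pi$ be any orthogonal projector on $\mathbb R^n$, and let

$$\Omega=\operatorname{diag}(\sigma_1I_{n_1},\dots,\sigma_kI_{n_k}),\qquad \Gamma=\operatorname{diag}(a_0I_{n_0},\dots,a_kI_{n_k}).$$

Our instance and its reference value are

$$A=-2(\Gamma+\Pi),\qquad B=-[0_{q\times p};\Omega],\qquad f_0=kq-\operatorname{tr}\Omega-\operatorname{tr}\Gamma-\operatorname{tr}\Pi. \tag{3.3}$$

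Both $\|A\|_2$ and $\|B\|_2$ are bounded in terms of $k$ alone.

**Proposition 3.1.** *Let $X\in\mathrm{St}(n,p)$ have complement $Y=[Y_0;\dots;Y_k]$, where $Y_j$ has $n_j$ rows. Put $S_j=Y_j^TY_j$ and $M(t)=\varphi(t)^{-1}\sum_j\varphi_j(t)S_j$. For the instance (3.3),*

$$f(X)-f_0=\big(\|X^TB\|_*+\operatorname{tr}(X^TB)\big)+\|\Pi Y\|_F^2+\mathcal D(Y), \tag{3.4}$$

*where*

$$\mathcal D(Y)=\frac1\pi\int_0^\infty\big(\operatorname{tr}M(t)-q-\log\det M(t)\big)\,dt.$$

*All three terms are nonnegative. The last one vanishes if $S_j=w_jI$ for all $j$. Moreover, for some $\gamma_k>0$ depending only on $k$,*

$$\mathcal D(Y)\ge\gamma_k\sum_{j=0}^k\|S_j-w_jI\|_F^2. \tag{3.5}$$

*Remark 3.2.* For $k=q=n_1=1$ and $\Pi=0$ we get $A=\operatorname{diag}(-3,1)$ and $B=[0;-2]$. On the unit circle, $f(x_0,x_1)=-2+2(x_1-\tfrac12)^2$. This is a hard case BTRS with two global minimizers. For general $k$, with all $n_j=1$ and $\Pi=0$, there are $2^p$ global minimizers, whose complements are $(\sqrt{w_0},\pm\sqrt{w_1},\dots,\pm\sqrt{w_k})$.

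*Proof of Proposition 3.1.* Let $Y_+=[Y_1;\dots;Y_k]$ and

$$H=B^TXX^TB=\Omega^2-\Omega Y_+Y_+^T\Omega.$$

Then $\|X^TB\|_*=\operatorname{tr}H^{1/2}$. Using $\det(I-UV)=\det(I-VU)$ and $\sum_jS_j=I$, we obtain

$$\frac{\det(t^2I+H)}{\det(t^2I+\Omega^2)}=\det\Big(I_q-\sum_{j=1}^k\frac{\sigma_j^2}{t^2+\sigma_j^2}S_j\Big)=\varphi(t)^q\det M(t). \tag{3.6}$$

For $\alpha,\beta\ge0$ we have

$$\int_0^\infty\log\frac{t^2+\alpha^2}{t^2+\beta^2}\,dt=\pi(\alpha-\beta).$$

In particular, $\int_0^\infty\log\varphi\,dt=-\pi k$. Integrating the logarithm of (3.6) therefore gives

$$\frac1\pi\int_0^\infty\log\det M\,dt=\|X^TB\|_*-\operatorname{tr}\Omega+kq.$$

Next, $\operatorname{tr}M-q=\sum_j(\varphi_j/\varphi-1)\operatorname{tr}S_j$, so (3.2) gives

$$\frac1\pi\int_0^\infty(\operatorname{tr}M-q)\,dt=\operatorname{tr}(Y^T\Gamma Y).$$

Hence the right side of (3.4) equals

$$\operatorname{tr}(X^TB)+\operatorname{tr}\big(Y^T(\Gamma+\Pi)Y\big)+\operatorname{tr}\Omega-kq.$$

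Substituting $YY^T=I-XX^T$ turns this into $f(X)-f_0$, which proves (3.4).

The first two terms of (3.4) are clearly nonnegative. For the third, note that $0<\varphi_j\le1$ and $\varphi\ge w_0$, so $0\prec M(t)\preceq w_0^{-1}I$. For $0<x\le w_0^{-1}$ we have

$$x-1-\log x\ge\tfrac{w_0}2(x-1)^2,$$

as one sees by comparing derivatives on each side of $x=1$. Applying this to the eigenvalues of $M(t)$ and using (3.1), we get

$$\mathcal D(Y)\ge\frac{w_0}{2\pi}\int_0^1\|M(t)-I\|_F^2\,dt,\qquad M-I=\sum_{j=0}^k\frac{\varphi_j}{\varphi}\,(S_j-w_jI).$$

The functions $1/(t^2+\sigma_j^2)$ have distinct poles, so the functions $\varphi_j/\varphi$ are linearly independent. Their Gram matrix in $L^2(0,1)$ is thus positive definite, and applying this entrywise gives (3.5). Finally, if $S_j=w_jI$ for all $j$, then $M\equiv I$ and $\mathcal D(Y)=0$. ∎

## 4. Encoding Quadratic Equations

We now choose $\Pi$ so that the zeros of (3.4) correspond to the solutions of a given system of equations.

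Let $N\ge q\ge1$. A *system of length $k$* is a list of symmetric matrices $Q_1,\dots,Q_k$ of order $q+N$, with $\|Q_j\|_2\le\frac12$ and $Q_k=0$. For $Z\in\mathbb R^{N\times q}$ write

$$\hat Z=[I_q;Z],\qquad \operatorname{res}(Z)^2=\sum_j\|\hat Z^TQ_j\hat Z\|_F^2.$$

A *solution* is a matrix $Z\in\mathrm{St}(N,q)$ with $\operatorname{res}(Z)=0$. For $q=1$, this describes, after scaling, any system of equations of degree at most two on the unit sphere.

Given a system, let $E_0=[\,I_q\ \ 0\,]$. Choose any matrices $E_j\in\mathbb R^{n_j\times(q+N)}$ with

$$E_j^TE_j=\frac{w_j}{2w_0}(I+Q_j),\qquad 1\le j\le k. \tag{4.1}$$

For example, one may take square roots and append any number of zero rows. Put $E=[E_0;\dots;E_k]$. By (4.1), $E$ has full column rank, and $\|E\|_2$ and $\|E^+\|_2$ are bounded in terms of $k$. The *associated instance* is (3.3) with $\Pi=I-EE^+$.

**Theorem 4.1.** *The associated instance has $n-p=q$, and the following hold.*

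1. *We have $f_\star\ge f_0+c_k\min_{Z\in\mathrm{St}(N,q)}\operatorname{res}(Z)^2$, where $c_k>0$ depends only on $k$.*
2. *The set $\{X\in\mathrm{St}(n,p):f(X)=f_0\}$ is isomorphic to the set of solutions. Under this isomorphism, $Z$ is an affine function of $XX^T$.*
3. *If the $Q_j$ are rational, an associated instance with rational $A,B,f_0$ can be computed in polynomial time.*

*In particular, $f_\star=f_0$ if the system has a solution, and $f_\star>f_0$ otherwise.*

*Proof.* (1) Let $X$ be feasible, with complement $Y$, and put $\rho^2=f(X)-f_0\ge0$. Write $U\approx V$ if $\|U-V\|_F\le C\rho$, with $C$ depending only on $k$. This relation is preserved under multiplication by matrices of bounded spectral norm. Proposition 3.1 gives $\Pi Y\approx0$ and $S_j\approx w_jI$.

Let $R=w_0^{-1/2}E^+Y=[R_0;R_1]$, where $R_0$ is $q\times q$. Then $\|R\|_2\le C$ and $\sqrt{w_0}\,ER=Y-\Pi Y\approx Y$. Hence

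$$w_0R^TE_j^TE_jR\approx w_jI\qquad(0\le j\le k).$$

The case $j=0$ gives $R_0^TR_0\approx I$. The case $j=k$ gives $R^TR\approx2I$, and so $R_1^TR_1\approx I$. The other cases then give $R^TQ_jR\approx0$.

Let $O\in\mathrm{St}(q,q)$ and $U\in\mathrm{St}(N,q)$ be polar factors of $R_0$ and $R_1$. Since $|s-1|\le|s^2-1|$ for $s\ge0$, we have $R_0\approx O$ and $R_1\approx U$. Thus $Z=UO^T\in\mathrm{St}(N,q)$ satisfies $\hat Z\approx RO^T$. It follows that $\hat Z^TQ_j\hat Z\approx0$ for all $j$, that is, $\operatorname{res}(Z)\le C\rho$.

(2) Suppose that $f(X)=f_0$. Then $\Pi Y=0$ and $S_j=w_jI$ for all $j$. The block $Y_0$ is square, so after multiplying $Y$ on the right by an orthogonal matrix we may assume that $Y_0=\sqrt{w_0}\,I$. Then

$$Y=\sqrt{w_0}\,E\hat Z \tag{4.2}$$

for a unique $Z\in\mathbb R^{N\times q}$. For any $Y$ of this form, (4.1) gives

$$S_j=\tfrac{w_j}2\big(I+Z^TZ+\hat Z^TQ_j\hat Z\big),\qquad 1\le j\le k. \tag{4.3}$$

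The case $j=k$ shows that $Z^TZ=I$, and the other cases show that $Z$ is a solution. The first $q$ columns of $I-XX^T$ form the matrix $YY_0^T=w_0E\hat Z$. Hence $Z$ is an affine function of $XX^T$.

Conversely, let $Z$ be a solution and define $Y$ by (4.2). Then $S_j=w_jI$ for all $j$, so $Y\in\mathrm{St}(n,q)$. Put $P=I-YY^T$. For every feasible $X$ with $XX^T=P$, the last two terms of (3.4) vanish. By (3.6), the matrix $H=B^TPB$ satisfies

$$\det(t^2I+H)=\varphi(t)^q\det(t^2I+\Omega^2).$$

So the spectrum of $H$ does not depend on $Z$. Letting $t\to0$ shows that $H$ is nonsingular.

The first term of (3.4) vanishes exactly when $-X^TB$ is symmetric positive semidefinite, that is, when it equals $H^{1/2}$. Since $PB=XX^TB$, this holds for exactly one $X$, namely

$$X=-PBH^{-1/2}.$$

By interpolation on the fixed spectrum, $H^{-1/2}$ is a fixed polynomial in $H$. Thus $X$ is a polynomial function of $Z$. The two maps we have constructed are mutually inverse.

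(3) The right side of (4.1) is rational and positive definite. An $LDL^T$ factorization writes it as $\sum_id_il_il_i^T$, with rational vectors $l_i$ and positive rationals $d_i$.

Write $d_i=uv/v^2$ with positive integers $u,v$. Every power of two is a square or twice a square, so the binary expansion of $uv$ expresses $d_i$ as a sum of polynomially many rational squares. This yields a rational $E_j$ with polynomially many rows. Then $\Pi=I-E(E^TE)^{-1}E^T$ is rational as well. ∎

The theorem has two geometric consequences.

**Corollary 4.2.** *Every nonempty compact real algebraic set $V$ is isomorphic to the set of global minimizers of a block BTRS with $p=n-1$.*

*Proof.* Choose $r$ with $\|x\|<r$ on $V$. By (F4), there is a polynomial map $h$ with $r^2-\|x\|^2=\|h(x)\|^2$ on $V$. The map $x\mapsto(x,h(x))/r$ is an isomorphism from $V$ onto an algebraic subset $V'$ of a unit sphere.

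Let $e$ bound the degrees of a finite set of equations for $V'$. The map

$$\nu_e(u)=e^{-1/2}\big(u,u^{\otimes2},\dots,u^{\otimes e}\big)=:(z^{(1)},\dots,z^{(e)})$$

sends unit vectors to unit vectors and has a linear left inverse. The set $\nu_e(V')$ is defined by the quadratic relations $z^{(i+1)}=\sqrt e\,z^{(1)}\otimes z^{(i)}$, together with the equations of $V'$, which are affine in $z$. Now apply Theorem 4.1 with $q=1$. ∎

The objective $f$ is linear in the pair $(X,XX^T)$. By an *exact semidefinite relaxation* for the shape $(n,p)$ we mean a representation of

$$\mathcal C_{n,p}=\operatorname{conv}\{(X,XX^T):X\in\mathrm{St}(n,p)\}$$

as a spectrahedral shadow. Such representations exist for $p=1$ and for $p=n$.

**Corollary 4.3.** *There is $p_0$ such that $\mathcal C_{n,p}$ is not a spectrahedral shadow whenever $p_0\le p<n$.*

*Proof.* Take $\psi$ from (F5) for the sphere $\mathbb S^2$, and let $e\ge\max(2,\deg\psi)$. Then $\psi(u)$ is an affine function of $\nu_e(u)$.

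Apply Theorem 4.1 to the equations of $\nu_e(\mathbb S^2)$. By appending zero rows to $E_k$, we can obtain any sufficiently large $p$, with $n=p+1$. Since $f\ge f_0$, the intersection of $\mathcal C_{p+1,p}$ with the hyperplane $f=f_0$ is the convex hull of the pairs $(X,XX^T)$ for which $X$ is a global minimizer. By Theorem 4.1(2), the compact set $\operatorname{conv}\psi(\mathbb S^2)$ is an affine image of this intersection.

Hyperplane sections and affine images of spectrahedral shadows are spectrahedral shadows. Hence $\mathcal C_{p+1,p}$ is not one. For $n>p+1$, we recover $\mathcal C_{p+1,p}$ from $\mathcal C_{n,p}$ by requiring the last $n-p-1$ diagonal entries of the second component to sum to zero. ∎

## 5. Hardness of the Block BTRS

In this section we prove the main theorem. Let $p(n)$ be any function, computable in time polynomial in $n$, with $1\le p(n)<n$. We consider instances with rational data, $p=p(n)$, and $\|A\|_2,\|B\|_2\le1$. Put $s=\min(p,n-p)$.

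**Theorem 5.1.** *There is an absolute constant $\epsilon_\star>0$ such that the following hold for every fixed $\delta>0$.*

1. *If $p(n)\ge n^\delta$ for all large $n$, then deciding whether $f_\star\le\theta$, for a given rational $\theta$, is $\exists\mathbb R$-complete.*
2. *If $s\ge n^\delta$ for all large $n$, then approximating $f_\star$ within additive error $\epsilon_\star s$ is NP-hard.*
3. *Every minimizer $X_0$ of $\operatorname{tr}(B^TX)$ over $\mathrm{St}(n,p)$ satisfies $f(X_0)\le f_\star+s$.*

A matrix $X_0$ as in part (3) is obtained from an SVD of $B$. So part (2) is optimal up to the value of $\epsilon_\star$.

Part (1) will follow quickly from Theorem 4.1. Part (2) needs more, because the constant $c_k$ deteriorates as $k$ grows. We must encode a large combinatorial problem in a *bounded* number of matrix equations, and do so stably. We prepare the proof with three lemmas, the first of which is proved in Appendix A.

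**Lemma 5.2.** *Given $m$, one can construct in time polynomial in $m$ an integer $d\in[m^2,7m^2]$ and a list $\mathcal T$ of ten symmetric $0/1$ matrices of order $md$, each of spectral norm at most one, with the following properties. They commute with every element of*

$$\mathcal A=\{\operatorname{diag}(z)\otimes I_d:z\in\mathbb R^m\},$$

*and for an absolute constant $C$ and every $W\in\mathbb R^{md\times md}$,*

$$\operatorname{dist}_F(W,\mathcal A)^2\le C\sum_{T\in\mathcal T}\|TW-WT\|_F^2.$$

**Lemma 5.3.** *From a 5-regular graph on $m$ vertices, one can construct in polynomial time a system of length $k=37$, with $q=2md$ and $N=3q$, such that:*

1. *if the graph is 3-colorable, then the system has a solution;*
2. *for every $Z\in\mathrm{St}(N,q)$, some 3-coloring has at most $C\operatorname{res}(Z)^2/d$ monochromatic edges, where $C$ is an absolute constant.*

*Proof.* Let $G$ be the adjacency matrix, and put $\hat G=I_2\otimes G\otimes I_d$. For $T\in\mathcal T\cup\{I\}$ put

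$$J_T=\begin{bmatrix}0&T\\-T&0\end{bmatrix}.$$

Write $Z=[Z_1;Z_2;Z_3]$ with square blocks, and impose

$$J_TZ_a+Z_a^TJ_T^T=0,\qquad Z_a^T\hat GZ_a=0\qquad(a=1,2,3,\ \ T\in\mathcal T\cup\{I\}). \tag{5.1}$$

These are 36 equations of the form $\hat Z^TQ\hat Z=0$, with $Q$ symmetric and $\|Q\|_2\le5$. Divide each by ten and append $Q_{37}=0$.

(1) Given a proper coloring, let $z_a$ be the indicator vector of color $a$, and put $Z_a=I_2\otimes\operatorname{diag}(z_a)\otimes I_d$. Then $\sum_aZ_a^TZ_a=I$. The first equations in (5.1) hold because $Z_a$ is symmetric and commutes with the skew-symmetric matrix $J_T$. The second equations hold because each color class is independent.

(2) Write $U\approx V$ if $\|U-V\|_F\le C\operatorname{res}(Z)$. Fix $a$, and split $Z_a$ into four blocks $W_{ij}$ of order $md$. The first equations in (5.1) give

$$TW_{21}+W_{21}^TT\approx0,\qquad TW_{12}+W_{12}^TT\approx0,\qquad TW_{22}-W_{11}^TT\approx0.$$

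Taking $T=I$, we find $W_{21}^T\approx-W_{21}$, $W_{12}^T\approx-W_{12}$ and $W_{11}^T\approx W_{22}$. Substituting these back, we get $TW\approx WT$ for every $T\in\mathcal T$ and every $W\in\{W_{21},W_{12},W_{22}\}$.

By Lemma 5.2, each of these three blocks is $\approx$ an element of $\mathcal A$. Elements of $\mathcal A$ are symmetric, so $W_{21}\approx0$, $W_{12}\approx0$ and $W_{11}\approx W_{22}$. Therefore

$$Z_a\approx\bar Z_a:=I_2\otimes\operatorname{diag}(z_a)\otimes I_d,$$

where $\bar Z_a$ is the orthogonal projection of $Z_a$ onto $I_2\otimes\mathcal A$. Each $z_a(u)$ is an average of diagonal entries of $Z_a$, so $\|\bar Z_a\|_2\le1$.

It follows that $\sum_a\bar Z_a^2\approx I$ and $\bar Z_a\hat G\bar Z_a\approx0$. Written out, this says

$$\sum_u\Big(1-\sum_az_a(u)^2\Big)^2+\sum_{\text{edges }uv}\ \sum_az_a(u)^2z_a(v)^2\le\frac{C\operatorname{res}(Z)^2}{d}. \tag{5.2}$$

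Give vertex $u$ a color $a$ that maximizes $z_a(u)^2$. Call $u$ *bad* if $\sum_az_a(u)^2<\frac12$. A bad vertex contributes at least $\frac14$ to (5.2) and meets five edges. A monochromatic edge with no bad endpoint contributes at least $\frac1{36}$. The claim follows. ∎

**Lemma 5.4.** *Let $\alpha\ge\|A\|_2$. Replacing $(A,B)$ by $(\operatorname{diag}(A,\alpha I_r),[B;0])$ increases $n$ by $r$, and changes neither $p$ nor $f_\star$.*

*Proof.* At a feasible point $[X_1;X_2]$, the new objective equals

$$\tfrac12\operatorname{tr}\big(X_1^T(A-\alpha I)X_1\big)+\operatorname{tr}(B^TX_1)+\tfrac12\alpha p.$$

This function of $X_1$ is concave and agrees with $f$ on $\mathrm{St}(n,p)$. Since $\|X_1\|_2\le1$, the SVD expresses $X_1$ as a convex combination of points of $\mathrm{St}(n,p)$. So the new minimum is at least $f_\star$. Taking $X_2=0$ gives equality. ∎

*Proof of Theorem 5.1.* We first note that an associated instance can be padded to any shape in which both $p$ and $n-p$ are at least as large. Appending zero rows to $E_k$ increases $p$ with $n-p$ fixed, and yields another associated instance. Lemma 5.4 then increases $n-p$ with $p$ fixed. Finally, dividing the data by a number that depends only on $k$ makes both norms at most $\frac12$.

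(1) The conditions $X^TX=I$ and $f(X)\le\theta$ are polynomial, so the problem lies in $\exists\mathbb R$.

For hardness, take an instance of (F1) and add one variable that appears in no equation. A common zero in the unit ball then corresponds to a common zero on the unit sphere. After scaling, and after appending a zero matrix, this is a system with $q=1$. Theorem 4.1 gives a rational instance of polynomial size, with some number $p_1$ of columns, such that $f_\star\le f_0$ exactly when the system has a solution. Choose a polynomially large $n$ with $p(n)\ge p_1$, and pad.

(2) Take a graph as in (F2). Choose $n$, polynomially large in $m$, so that $s\ge2072\,m^3$. Let $b$ be the largest integer with $2072(bm)^3\le s$. Apply Lemma 5.3 to $b$ disjoint copies of the graph. The resulting system has

$$2(bm)^3\le q\le14(bm)^3.$$

By the choice of $b$, we have $cs\le q\le s/148$ for an absolute $c>0$.

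Take square roots in (4.1). The associated instance has $37(q+N)=148q\le s$ columns, and its complement has dimension $q\le s$. It can therefore be padded to the shape $(n,p(n))$.

If the graph is 3-colorable, then $f_\star=f_0$. In the other case of (F2), every coloring of the $b$ copies has at least $\epsilon_0bm$ monochromatic edges. Lemma 5.3 then gives $\operatorname{res}(Z)^2\ge c\,bmd=cq/2$ for all $Z\in\mathrm{St}(N,q)$. Since $k=37$ is fixed, Theorem 4.1 gives, after normalization,

$$f_\star\ge f_0+c's$$

for an absolute constant $c'\in(0,1)$.

The matrix $B$ and the number $f_0$ are rational. The square roots in (4.1) can be approximated by the binomial series, since $\|Q_j\|_2\le\frac12$. So in polynomial time we can replace $A$ by a rational symmetric matrix within $c'/(4n)$ in spectral norm. This changes $f_\star$ by at most $c'/8$. An approximation of $f_\star$ within $c's/4$ still distinguishes the two cases, so we may take $\epsilon_\star=c'/4$.

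(3) Let $X_\star$ be a global minimizer. Then

$$f(X_0)-f_\star\le\tfrac12\operatorname{tr}\big(A(X_0X_0^T-X_\star X_\star^T)\big)\le\tfrac12\|X_0X_0^T-X_\star X_\star^T\|_*.$$

The last matrix is a difference of two projectors of rank $p$, and also a difference of two projectors of rank $n-p$. Its nuclear norm is therefore at most $2s$. ∎

## 6. The Procrustes Problem and the Inequality Constraint

We now pass from (1.1) to the least squares form (1.2) and to two of its relatives.

**Corollary 6.1.** *For each of the following problems, it is $\exists\mathbb R$-complete to decide whether the minimum is at most a given rational number.*

1. *The unbalanced Procrustes problem (1.2), even if $p=n-1$ and $C$ has condition number at most $\sqrt3$.*
2. *The weighted Procrustes problem $\min\|CUW-D\|_F^2$ over square orthogonal matrices $U$, even if $W$ is positive definite and differs from a scalar matrix by rank one.*
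3. *The block Trust Region Subproblem $\min\{f(X):\|X\|_2\le1\}$.*

*Moreover, for some absolute $\eta>0$, it is NP-hard to approximate the minimum of (1.2) within a factor of $1+\eta$.*

*Proof.* Membership in $\exists\mathbb R$ is immediate; in (3), write the constraint as $X^TX+R^TR=I$. For hardness, start from a rational instance of (1.1) with $\|A\|_2,\|B\|_2\le1$.

(1) As in Theorem 4.1(3), compute a rational $C$ with $C^TC=A+2I$. Its condition number is at most $\sqrt3$. Put $D=-C(A+2I)^{-1}B$. On $\mathrm{St}(n,p)$,

$$\|CX-D\|_F^2=2f(X)+2p+\operatorname{tr}\big(B^T(A+2I)^{-1}B\big). \tag{6.1}$$

Now apply Theorem 5.1(1) with $p(n)=n-1$.

(2) Write $U=[X\ \ y]$, and take $W=\operatorname{diag}(\frac54I_{n-1},\frac34)$ and the target matrix $[\frac45D\ \ 0]$. Since $\|CX\|_F^2+\|Cy\|^2=\|C\|_F^2$, the objective differs from $\|CX-D\|_F^2$ by a known constant.

(3) Replace $A$ by $A-2I$. The objective becomes concave, so its minimum over $\|X\|_2\le1$ is attained on $\mathrm{St}(n,p)$ and equals $f_\star-p$.

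For the last claim, take $p=\lfloor n/2\rfloor$. The right side of (6.1) is at most $6p$. A $(1+\eta)$-approximation therefore determines $f_\star$ within $3\eta p$, and Theorem 5.1(2) applies with $\eta=\epsilon_\star/3$. ∎

## 7. Solving the Block BTRS with Few Columns

In this section we show that the difficulty comes from the number of columns rather than the number of rows. Assume that $p<n$, $\|A\|_2,\|B\|_2\le1$ and $0<\epsilon\le\frac12$, and put $L=\log_2(4p/\epsilon)$.

Algorithm 1 approximates the resolvent by polynomials on dyadic intervals, as is customary in multipole methods. For an index set $\mathcal I$, let $P_{\mathcal I}$ denote the corresponding coordinate projector.

> **Algorithm 1.** Global solver for the block BTRS.
>
> 1. Change basis so that $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\le\dots\le\lambda_n$. Put $\eta=\epsilon/(4p)$ and $r=\lceil\log_3(16p/\epsilon)\rceil$.
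> 2. Partition $\{p+1,\dots,n\}$ into $\mathcal I_*=\{j>p:\lambda_j-\lambda_{p+1}\le\eta\}$ and the sets $\mathcal I_i=\{j:2^i\eta<\lambda_j-\lambda_{p+1}\le2^{i+1}\eta\}$, $i\ge0$.
> 3. Choose a subspace $V_*$ of $\operatorname{range}P_{\mathcal I_*}$, of dimension $\min(2p,|\mathcal I_*|)$, that contains the columns of $P_{\mathcal I_*}B$.
> 4. Let $V$ be spanned by $e_1,\dots,e_p$, by $V_*$, and by the columns of $A^lP_{\mathcal I_i}B$ for all $i\ge0$ and $0\le l<r$.
> 5. Using bisection and (F6), minimize $f$ to within $\epsilon/2$ over the feasible matrices with columns in $V$.

**Theorem 7.1.** *The subspace $V$ has dimension $O(pL^2)$, and Algorithm 1 returns a feasible $X$ with $f(X)\le f_\star+\epsilon$. It uses one eigendecomposition and $\operatorname{poly}(n,L)+(pL)^{O(p^2)}$ further operations in real arithmetic.*

The proof uses a known second-order condition (see, e.g., [7, 30]), which we derive for completeness.

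**Lemma 7.2.** *Every global minimizer $X$ satisfies $AX+B=X\Lambda$ for a symmetric matrix $\Lambda\preceq\lambda_{p+1}I$.*

*Proof.* The equation is the Lagrange condition. If $X+\Delta$ is feasible, then $X^T\Delta+\Delta^TX=-\Delta^T\Delta$, and so

$$2\big(f(X+\Delta)-f(X)\big)=\operatorname{tr}(\Delta^TA\Delta)-\operatorname{tr}(\Lambda\Delta^T\Delta).$$

The span of the first $p+1$ eigenvectors of $A$ contains a unit vector $z$ with $X^Tz=0$. For a unit vector $v\in\mathbb R^p$, the choice

$$\Delta=\big((\cos\theta-1)Xv+\sin\theta\,z\big)v^T$$

keeps $X+\Delta$ feasible. Dividing by $\theta^2$ and letting $\theta\to0$ gives $v^T\Lambda v\le z^TAz\le\lambda_{p+1}$. ∎

*Proof of Theorem 7.1.* There are $O(L)$ nonempty sets $\mathcal I_i$, and $r=O(L)$. This gives the bound on $\dim V$.

Let $\tilde f$ be the objective obtained by replacing $\lambda_j$ with $\lambda_{p+1}$ for all $j\in\mathcal I_*$. On feasible points, $|f-\tilde f|\le\eta p/2$. Let $X$ minimize $\tilde f$.

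The function $\tilde f$ is invariant under orthogonal maps of $\operatorname{range}P_{\mathcal I_*}$ that fix the columns of $P_{\mathcal I_*}B$. The columns of $P_{\mathcal I_*}X$ and $P_{\mathcal I_*}B$ together span at most $\dim V_*$ dimensions. So we may assume that the columns of $P_{\mathcal I_*}X$ lie in $V_*$.

Apply Lemma 7.2 to $\tilde f$. For $j\in\mathcal I_i$, the rows of $X$ and $B$ satisfy $x_j=-b_j(\lambda_jI-\Lambda)^{-1}$. Put

$$\mu_i=\lambda_{p+1}+\tfrac32\,2^i\eta,\qquad K_j=(\mu_i-\lambda_j)(\mu_iI-\Lambda)^{-1}.$$

Then $\|K_j\|_2\le\frac13$. Form $X'$ by replacing each such row with

$$x_j(I-K_j^r)=-\sum_{l=0}^{r-1}(\mu_i-\lambda_j)^l\,b_j(\mu_iI-\Lambda)^{-l-1}.$$

The columns of $X'$ lie in $V$, and $\|X'-X\|_F\le3^{-r}\sqrt p<1$.

The polar factor $X''$ of $X'$ also has its columns in $V$. It is a nearest feasible point to $X'$, so $\|X''-X\|_F\le2\cdot3^{-r}\sqrt p$. On the spectral unit ball, the gradient of $\tilde f$ has Frobenius norm at most $2\sqrt p$. Hence

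$$f(X'')\le f_\star+\eta p+4p\,3^{-r}\le f_\star+\epsilon/2.$$

Finally, let $U$ be an orthonormal basis of $V$. Each bisection step tests the equations $Z^TZ=I$ and $f(UZ)+\zeta^2=\theta$ in the unknowns $Z$ and $\zeta$. These are $p(p+1)/2+1$ quadratic equations in $O(p^2L^2)$ unknowns, so by (F6) each test costs $(pL)^{O(p^2)}$ operations. Since $|f|\le3p/2$, it suffices to run $O(L)$ tests. ∎

*Remark 7.3.* For $\epsilon=1/\operatorname{poly}(n)$, Algorithm 1 uses polynomially many operations whenever $p=O(\sqrt{\log n/\log\log n})$. The exact decision problem is polynomial for bounded $p$ [14], and is $\exists\mathbb R$-complete for $n^\delta\le p<n$ by Theorem 5.1. We leave open its status when $p$ is unbounded but grows more slowly than every power of $n$. We also leave open the best value of $\epsilon_\star$; the constant given by our proof is very small.

## Appendix A. Constructing $\mathcal T$

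Here we prove Lemma 5.2. Choose a prime $\ell$ with $m<\ell\le2m$. Let $d=\ell^2+\ell+1$ be the number of points of the projective plane over $\mathbb F_\ell$. Then $m^2\le d\le7m^2$ and $d>2m$.

**Nine permutation matrices.** In $GL_3(\mathbb Z)$, let $D_i=I-2e_ie_i^T$, and let $U_{ij}=I+e_ie_j^T$ for $i\ne j$. Since $D_iU_{ij}D_i=U_{ij}^{-1}$, the nine matrices $D_i$ and $D_iU_{ij}$ are involutions. They generate $GL_3(\mathbb Z)$; call this set $\mathcal G$.

The group acts on the $d$ points by permutation matrices $P_g$. The action is doubly transitive, because the $U_{ij}$ generate $SL_3(\mathbb F_\ell)$ modulo $\ell$. For $g\in\mathcal G$, put $T_g=I_m\otimes P_g$. This matrix is symmetric, since $g$ is an involution.

**One diagonal matrix.** Choose $r$ with $d/2<2^r\le d$. Identify $2^r$ of the points with $\mathbb F_2^r$. Since $2^r>m$, we can also identify the $m$ block indices with distinct nonzero vectors $u\in\mathbb F_2^r$.

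Let $c_u(a)=\langle u,a\rangle\bmod 2$ on the chosen points, and $c_u(a)=0$ on the others. Each word $c_u\in\{0,1\}^d$ has weight $h=2^{r-1}\in(d/4,d/2]$, and distinct words differ in exactly $h$ places. Let $T_*$ be the diagonal matrix with entry $c_u(a)$ at position $(u,a)$.

The list $\mathcal T$ consists of $T_*$ and the nine matrices $T_g$. All of them commute with $\mathcal A$ and have spectral norm at most one.

**The estimate.** The group acts orthogonally on $\mathbb R^{md\times md}$ by conjugation with $I_m\otimes P_g$. Let $\bar W$ be the projection of $W$ onto the invariant matrices. By (F3),

$$\|W-\bar W\|_F^2\le C\sum_{g\in\mathcal G}\|T_gW-WT_g\|_F^2. \tag{A.1}$$

By double transitivity, each $d\times d$ block $\bar W_{uv}$ has one constant value on its diagonal and another constant value off its diagonal.

Forming the commutator with $T_*$ multiplies entry $(a,b)$ of block $(u,v)$ by $c_u(a)-c_v(b)\in\{0,\pm1\}$. If $u\ne v$, this factor is nonzero in $h\ge d/4$ of the diagonal positions. For all $u$ and $v$, it is nonzero in at least

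$$2h(d-h)-h\ge h(d-1)\ge d(d-1)/4$$

of the off-diagonal positions. The diagonals of the blocks $\bar W_{uu}$ form an element of $\mathcal A$. Therefore

$$\operatorname{dist}_F(\bar W,\mathcal A)\le2\|T_*\bar W-\bar WT_*\|_F\le2\|T_*W-WT_*\|_F+2\|W-\bar W\|_F.$$

It follows that

$$\operatorname{dist}_F(W,\mathcal A)\le2\|T_*W-WT_*\|_F+3\|W-\bar W\|_F.$$

Together with (A.1), this proves the lemma. ∎
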